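\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[The Kramers--Smoluchowski limit]{The Kramers--Smoluchowski limit
without spectral gap estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michel and Zworski proved that at low temperature the Kramers--Smoluchowski
equation reduces, uniformly in time, to a finite linear system. We give a
short proof of this theorem and of its sharp form, in which the error is
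exponentially small and the matrix has a full asymptotic expansion. In
dimension one the proof consists of two integrations and Duhamel's formula,
and the matrix is explicit. We also give a complete elementary proof in
higher dimensions. Apart from nonnegativity, no information about the
spectrum of the Witten Laplacian is used.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in a potential with several wells spends most of its time
near the minima when the temperature is low, and only rarely passes from one
well to another; see \cite{Be} for a survey. Its density solves the
Kramers--Smoluchowski equation
\begin{equation}\label{eq:KS}
\partial_t\rho=\dv(\nabla\rho+\epsilon^{-2}\rho\nabla\varphi),
\qquad \rho|_{t=0}=\rho_0 ,
\end{equation}
and as $\epsilon\to0$ the masses of the wells obey a system of ordinary
differential equations. For two wells this was proved by
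Peletier--Savar\'e--Veneroni \cite{PSV}, Herrmann--Niethammer \cite{HN1} and
Evans--Tabrizian \cite{ET}. Michel and Zworski \cite{MZ} allowed any number
of wells of equal depth, and obtained an approximation which is
exponentially accurate for all times.

In this note we give a direct proof of the four theorems of \cite{MZ}, which
we number as in the arXiv version of that paper. The idea is that a
quasi-mode whose error is small \emph{compared with its eigenvalue} evolves
like an eigenfunction for all times, whatever the rest of the spectrum may
be. Such quasi-modes turn out to be easy to write down.

Let $\varphi\in C^\infty(\R^d)$ be a Morse function with finitely many
critical points, such that $\varphi(x)\geq|x|/C$ for large $|x|$. We normalize
it by $\min\varphi=0$. Critical points of index one are called saddle points.
We assume that there is at least one, that all of them have the same height
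$S$, and that
\begin{equation}\label{eq:wells}
\begin{gathered}
\text{each component $E_n$ of $\{\varphi<S\}$, $1\leq n\leq N$,}\\
\text{contains exactly one zero $\m_n$ of $\varphi$.}
\end{gathered}
\end{equation}
These assumptions are in force throughout. They follow from those of
\cite{MZ}, where the derivatives of $\varphi$ are also restricted at infinity.
As there, \eqref{eq:KS} is solved using the Friedrichs extension, which we
recall in \S\ref{s:one}.

The statement is simplest when $d=1$ and
\begin{equation}\label{eq:equal}
\varphi''=\mu \ \text{ at all minima},\qquad
\varphi''=-\nu \ \text{ at all maxima}.
\end{equation}
In that case let $A_0$ be the symmetric matrix with
\[
\langle A_0\beta,\beta\rangle=\frac{\sqrt{\mu\nu}}{\pi}
\sum_{k=1}^{N-1}(\beta_{k+1}-\beta_k)^2 .
\]

\begin{theorem}\label{t:1}
Let $d=1$ and assume \eqref{eq:equal}. Fix $\beta\in\R^N$ and let
\begin{equation}\label{eq:rho0}
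\rho_0=\frac{\mu^{1/2}}{(2\pi\epsilon^2)^{d/2}}
\Big(\sum_{n=1}^N\beta_n\one_{E_n}+r_\epsilon\Big)e^{-\varphi/\epsilon^2},
\qquad \|r_\epsilon\|_{L^\infty}\to0 .
\end{equation}
Then, as $\epsilon\to0$,
\begin{equation}\label{eq:limit}
\rho(2\epsilon^2e^{S/\epsilon^2}\tau,\cdot)\longrightarrow
\sum_{n=1}^N\alpha_n(\tau)\delta_{\m_n},\qquad
\alpha(\tau):=e^{-\tau A_0}\beta,
\end{equation}
as distributions, uniformly in $\tau\geq0$.
\end{theorem}

This follows from the sharper Theorem \ref{t:2} in \S\ref{s:one}. The
versions for arbitrary $d$ are Theorems \ref{t:3} and \ref{t:4} in
\S\ref{s:high}.

The proof in \cite{MZ} first separates the small eigenvalues of the Witten
Laplacians on functions and on one-forms from the rest of the spectrum. It
then projects two families of quasi-modes onto the corresponding eigenspaces
and uses supersymmetry. For $d>1$ it relies on \cite{HS,HKN,Mi}. The Gaussian
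quasi-modes of Le Peutrec--Michel \cite{LM} and Bony--Le Peutrec--Michel
\cite{BLM} later removed the need for supersymmetry, but the separation of
the spectrum remained the first step. None of these ingredients appears
below, and we need no eikonal equation, capacity estimate or compactness
argument for solutions.

The closest earlier work is the test function method of Evans--Tabrizian
\cite{ET}, in which one solves a Poisson equation with sources in the wells.
It was developed by Landim--Seo \cite{LS1} in dimension one and by
Seo--Tabrizian \cite{ST} and Rezakhanlou--Seo \cite{RS} in higher dimensions.
Its variant with a resolvent equation is due to Landim--Marcondes--Seo
\cite{LMS}, and was applied to diffusions by Lee--Seo \cite{LeS}. Those papers
obtain the leading order dynamics on bounded intervals of $\tau$. Another
elementary treatment of two wells is in the appendix of \cite{HN2}.

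We take the Poisson and resolvent equations from these works. What we add is
to use as the source an eigenvector of a suitable \emph{temperature dependent}
matrix. The solution is then a quasi-mode with exponentially small relative
error, which gives both the accuracy and the uniformity in time. For $d>1$ we
also add a recursion on polynomials which produces the full expansion of the
matrix.

In a remark following their Theorem 1, Michel and Zworski also describe how
unprepared $L^2$ data relax inside each well. That is a statement about the
rest of the spectrum, and we do not reprove it.

\section{Dimension one}\label{s:one}

We start with notation which is valid in every dimension. Put $h=2\epsilon^2$,
always assumed small, and
\[
T_h=h^{-1}e^{2S/h},\quad \delta=h^{-1/2}e^{-S/h},\quad
p=h^{-d/2}e^{-2\varphi/h},\quad \omega=\delta^{-2}p .
\]
Let $\HH=L^2(p\,dx)$, with norm $\|\cdot\|$. Let
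$H=-p^{-1}\dv\omega\nabla\geq0$ be the self-adjoint operator on $\HH$
defined by the form
\[
\EE(v,g)=\int\nabla v\cdot\nabla g\;\omega\,dx
\quad\text{on}\quad\{v\in\HH:|\nabla v|\in\HH\}.
\]
Cutting off and mollifying shows that $C_c^\infty$ is dense in this domain.
Hence the unitary map $U:\HH\to L^2(dx)$, $Uv=p^{1/2}v$, satisfies
$UHU^{-1}=T_h\Delta_\varphi$, where $\Delta_\varphi$ is the Friedrichs
extension of the Witten Laplacian
$-h^2\Delta+|\nabla\varphi|^2-h\Delta\varphi$. Equation \eqref{eq:KS} reads
$\partial_t\rho=\dv(p\nabla(\rho/p))$, and its solution is
\begin{equation}\label{eq:sol}
\rho(2\epsilon^2e^{S/\epsilon^2}\tau,\cdot)=p\,e^{-\tau H}(\rho_0/p).
\end{equation}

Since $e^{-2\varphi}$ is integrable, for each fixed $a\geq0$ we have
\begin{equation}\label{eq:tail}
\int_{\{\varphi\geq a\}}p\,dx\leq Ch^{-d/2}e^{-2a/h}.
\end{equation}
Let $\mu_n=\det\varphi''(\m_n)$. By Laplace's method,
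\[
Z_n:=\int_{E_n}p\,dx=\pi^{d/2}\mu_n^{-1/2}+\OO(h)
\]
has a classical expansion, that is, an asymptotic expansion in nonnegative
integer powers of $h$. We define isometries $\Phi:\R^N\to\HH$ and
$\Psi:\R^N\to L^2(dx)$ by
\[
\Phi\beta=\sum_{n=1}^NZ_n^{-1/2}\beta_n\one_{E_n},\qquad\Psi=U\Phi .
\]
The map $\Psi$ is the one used in \cite{MZ}.

Now let $d=1$. Then $E_n=(\s_{n-1},\s_n)$, where
\[
\s_0<\m_1<\s_1<\dots<\s_{N-1}<\m_N<\s_N ,
\]
and $\varphi$ is monotone between consecutive points of this list. The points
$\s_0$ and $\s_N$ are regular. For $1\leq k\leq N-1$ the point $\s_k$ is a
maximum, and we put $\nu_k=-\varphi''(\s_k)$. By Laplace's method again,
\[
R_k:=\int_{\m_k}^{\m_{k+1}}\frac{dx}\omega=(\pi/\nu_k)^{1/2}+\OO(h)
\]
has a classical expansion, and $\int_{\s_0}^{\s_N}dx/\omega=\OO(1)$.
Define a symmetric matrix $A=A(h)\geq0$ by
\begin{equation}\label{eq:A}
\langle A\beta,\beta\rangle=\sum_{k=1}^{N-1}R_k^{-1}
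\big(Z_{k+1}^{-1/2}\beta_{k+1}-Z_k^{-1/2}\beta_k\big)^2 .
\end{equation}
It has a classical expansion $A\sim\sum h^kA_k$, with
\[
\langle A_0\beta,\beta\rangle=\frac1\pi\sum_{k=1}^{N-1}\nu_k^{1/2}
\big(\mu_{k+1}^{1/4}\beta_{k+1}-\mu_k^{1/4}\beta_k\big)^2 .
\]

\begin{theorem}\label{t:2}
Let $d=1$. There are $C,h_0>0$ such that for $0<h<h_0$, $t\geq0$ and
$\beta\in\R^N$,
\begin{align}
\|e^{-t\Delta_\varphi}\Psi\beta-\Psi e^{-tA/T_h}\beta\|_{L^2(dx)}
&\leq Ch^{-1/2}e^{-S/h}|\beta|,\label{eq:sharp}\\
\|e^{-t\Delta_\varphi}\Psi\beta-\Psi e^{-tA_0/T_h}\beta\|_{L^2(dx)}
&\leq Ch|\beta|.\label{eq:lead}
\end{align}
\end{theorem}

With $\tau=t/T_h$, the left side of \eqref{eq:sharp} equals
$\|e^{-\tau H}\Phi\beta-\Phi e^{-\tau A}\beta\|$, and similarly for
\eqref{eq:lead}.

\begin{proof}[Proof of Theorem \ref{t:1} from Theorem \ref{t:2}]
Let $Z=\pi^{d/2}\mu^{-1/2}$, so that $Z_n=Z+\OO(h)$ and
$\rho_0/p=Z^{-1}(\sum\beta_n\one_{E_n}+r_\epsilon)$. As $\|1\|=\OO(1)$ and
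$e^{-\tau H}$ is a contraction, \eqref{eq:lead} gives
\[
\Big\|e^{-\tau H}(\rho_0/p)-Z^{-1}\sum_n\alpha_n(\tau)\one_{E_n}\Big\|
\leq C(h+\|r_\epsilon\|_{L^\infty}),\qquad\tau\geq0 .
\]
Since $\|pv\|_{L^1(dx)}\leq\|1\|\,\|v\|$, the function \eqref{eq:sol} differs
from $\sum\alpha_n(\tau)Z^{-1}p\one_{E_n}$ by $o(1)$ in $L^1(dx)$, uniformly
in $\tau$. Finally, $Z^{-1}p\one_{E_n}\to\delta_{\m_n}$ and
$|\alpha(\tau)|\leq|\beta|$.
\end{proof}

\subsection{Quasi-modes and the heat flow}
The identity used in the next proof is familiar from the approximation theory
of semigroups \cite[\S1.6]{EK}.

\begin{lemma}\label{l:duh}
Let $H\geq0$ be a self-adjoint operator on a Hilbert space and let
$\lambda\geq0$. Suppose that a vector $f$ and a vector $q\in D(H)$ satisfy
\[
\|q-f\|\leq\kappa,\qquad\|(H-\lambda)q\|\leq\lambda\kappa .
\]
Then $\|e^{-\tau H}f-e^{-\tau\lambda}f\|\leq3\kappa$ for all $\tau\geq0$.
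\end{lemma}

\begin{proof}
The norm of
\[
e^{-\tau\lambda}q-e^{-\tau H}q
=\int_0^\tau e^{-\sigma\lambda}e^{-(\tau-\sigma)H}(H-\lambda)q\,d\sigma
\]
is at most $\kappa\int_0^\tau\lambda e^{-\sigma\lambda}d\sigma\leq\kappa$.
Replacing $q$ by $f$ on the left costs at most $2\kappa$.
\end{proof}

\subsection{Quasi-modes for $H$}
On the line we can invert $H$ by integrating twice.

\begin{lemma}\label{l:q}
Let $A\beta=\lambda\beta$, $|\beta|=1$, and $f=\Phi\beta$. There is
$q\in D(H)$ with $Hq=\lambda f$ and $\|q-f\|\leq C\delta$.
\end{lemma}

\begin{proof}
Let $b_n=Z_n^{-1/2}\beta_n$ be the value of $f$ on $E_n$. Put
$j_k=(b_{k+1}-b_k)/R_k$ for $1\leq k\leq N-1$, and $j_0=j_N=0$. By
\eqref{eq:A}, the equation $A\beta=\lambda\beta$ says that
\begin{equation}\label{eq:kirch}
j_n-j_{n-1}=-\lambda Z_nb_n=-\lambda\int_{E_n}fp\,dx .
\end{equation}
Define
\[
J(x)=-\lambda\int_{-\infty}^xfp\,dy,\qquad
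q(x)=b_1+\int_{\m_1}^x\frac J\omega\,dy .
\]
Summing \eqref{eq:kirch} gives $J(\s_k)=j_k$ for all $k$. In particular $J$,
and hence $q'$, vanishes outside $[\s_0,\s_N]$. Thus $q$ is in the form
domain, and $-(\omega q')'=\lambda fp$ shows that $q\in D(H)$ and
$Hq=\lambda f$. Moreover $\lambda$, $f$, $J$ and $q$ are bounded uniformly in
$x$ and $h$.

As one moves from $\s_k$ to an adjacent minimum, $p$ increases. So on
$[\m_k,\m_{k+1}]$ we have $|J-j_k|\leq Cp=C\delta^2\omega$, and
\[
q(\m_{k+1})-q(\m_k)=j_kR_k+\OO(\delta^2)=b_{k+1}-b_k+\OO(\delta^2).
\]
It follows that $q(\m_n)=b_n+\OO(\delta^2)$ for all $n$.

As one moves from $\m_n$ to $x\in E_n$, $1/\omega$ increases. So
$|q(x)-q(\m_n)|\leq C/\omega(x)$. Since $q-f$ is bounded, on $E_n$ we obtain
\[
|q-f|^2p\leq C|q-b_n|\,p\leq C\delta^2(1+p).
\]
The wells therefore contribute $\OO(\delta^2)$ to $\|q-f\|^2$. By
\eqref{eq:tail}, so does their complement $\{\varphi\geq S\}$.
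\end{proof}

\subsection{Proof of Theorem \ref{t:2}}\label{s:pf}
In Lemma \ref{l:q} we have $(H-\lambda)q=\lambda(f-q)$, so Lemma \ref{l:duh}
applies with $\kappa=C\delta$. This proves \eqref{eq:sharp} for an orthonormal
basis of eigenvectors of $A$, and hence for all $\beta$.

To deduce \eqref{eq:lead} we need $|e^{-\tau A}-e^{-\tau A_0}|\leq Ch$ for all
$\tau\geq0$. Apply Lemma \ref{l:duh} to the operator $A$ on $\R^N$, with $f$
running through a fixed basis of eigenvectors of $A_0$. If the eigenvalue is
positive, take $q=f$. The kernel of $A_0$ is spanned by
$f=(\pi^{d/4}\mu_n^{-1/4})_n$, and for this vector take
$q=(Z_n^{1/2})_n\in\ker A$. In both cases $\kappa=\OO(h)$. \qed

\section{Higher dimensions}\label{s:high}

Let $d$ be arbitrary. By the Morse lemma, near a saddle point $\s$ the set
$\{\varphi<S\}$ has two pieces. They lie in wells whose indices we call
$\s^-$ and $\s^+$; these may be equal. Near any other point of
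$\{\varphi=S\}$ it has at most one piece, so distinct $\overline E_n$ meet only
at saddle points. Let $\mathcal G$ be the graph with vertices $1,\dots,N$ and
an edge joining $\s^-$ to $\s^+$ for each $\s$.

This graph is connected. Indeed, up to homotopy the compact set
$\{\varphi\leq a\}$ changes only when $a$ crosses a critical value, and then
by attaching a $k$-cell for each critical point of index $k$
\cite[\S3]{Mil}. Only $1$-cells can join components, so none merge above the
level $S$. As $\R^d$ is connected, so is $\{\varphi\leq a\}$ for every regular
$a>S$, and so is the decreasing intersection $\{\varphi\leq S\}$. In particular
no local minimum has height $S$. Hence $\{\varphi\leq S\}=\bigcup\overline E_n$,
and the claim follows.

Let $-\ell_1(\s)$ be the negative eigenvalue of $\varphi''(\s)$, put
$\nu_\s=\ell_1(\s)^2/|\det\varphi''(\s)|$, and define the symmetric matrix
$A_0$ by
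\begin{equation}\label{eq:A0}
\langle A_0\beta,\beta\rangle=\frac1\pi\sum_\s\nu_\s^{1/2}
\big(\mu_{\s^+}^{1/4}\beta_{\s^+}-\mu_{\s^-}^{1/4}\beta_{\s^-}\big)^2 .
\end{equation}
Since $\mathcal G$ is connected, $\ker A_0$ is spanned by $(\mu_n^{-1/4})_n$.
In the case stated in \cite{MZ}, all $\mu_n=\mu$ and all $\nu_\s=\nu$, and
$A_0$ is $\pi^{-1}\sqrt{\mu\nu}$ times the graph Laplacian of $\mathcal G$.

\begin{theorem}\label{t:3}
Suppose that $\mu_n=\mu$ for all $n$ and that $\rho_0$ is given by
\eqref{eq:rho0}. Then \eqref{eq:limit} holds uniformly in $\tau\geq0$, with
$A_0$ given by \eqref{eq:A0}.
\end{theorem}

The deduction of Theorem \ref{t:1} from \eqref{eq:lead} did not use $d=1$, so
it suffices to prove the following.

\begin{theorem}\label{t:4}
There are $C,h_0>0$ and a real symmetric matrix $A=A(h)\geq0$, having a
classical expansion with leading term \eqref{eq:A0}, such that for $0<h<h_0$,
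$t\geq0$ and $\beta\in\R^N$,
\begin{equation}\label{eq:sharpd}
\|e^{-t\Delta_\varphi}\Psi\beta-\Psi e^{-tA/T_h}\beta\|_{L^2(dx)}
\leq Ce^{-1/(Ch)}|\beta| .
\end{equation}
In addition, \eqref{eq:lead} holds.
\end{theorem}

We call a quantity \emph{negligible} if it is $\OO(e^{-1/(Ch)})$ for some $C$.
Let $\Omega_1=E_1\cup\{\varphi\geq S\}$ and $\Omega_n=E_n$ for $n\geq2$. From
now on we define $Z_n$ and $\Phi$ using $\Omega_n$ in place of $E_n$. By
\eqref{eq:tail} the change is negligible, and it puts the constant function
$1=\Phi(Z_1^{1/2},\dots,Z_N^{1/2})$ in the range of $\Phi$.

The matrix of Theorem \ref{t:4} is obtained by compressing the resolvent:
\begin{equation}\label{eq:B}
B:=\Phi^*(I+H)^{-1}\Phi,\qquad A:=B^{-1}-I .
\end{equation}
Since $0<B\leq I$, the matrix $A$ is symmetric and nonnegative. Since $H1=0$,
we have $(Z_n^{1/2})_n\in\ker A$.

\subsection{The resolvent in the wells}
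For $|\beta|=1$ let
\begin{equation}\label{eq:w}
f=\Phi\beta,\qquad w=(I+H)^{-1}f,\qquad
w_n=Z_n^{-1}\int_{\Omega_n}wp\,dx .
\end{equation}
Then $w_n=Z_n^{-1/2}(B\beta)_n$ and $\Phi B\beta=\sum w_n\one_{\Omega_n}$.
All estimates below are uniform in $\beta$. Truncation and Poincar\'e's
inequality are used here in the same way as in \cite[\S5]{ST}.

\begin{lemma}\label{l:flat}
We have $\EE(w,w)\leq1$ and $\|w\|_{L^\infty}\leq C$. Moreover
$\|w-\Phi B\beta\|$ is negligible, and so is $\|w-w_n\|_{L^2(F,dx)}$ for each
fixed compact set $F\subset E_n$.
\end{lemma}

\begin{proof}
The function $w$ is the unique minimizer of $\EE(v,v)+\|v-f\|^2$. Comparison
with $v=0$ gives $\EE(w,w)\leq1$. Truncating $v$ at the levels
$\pm\|f\|_{L^\infty}$ increases neither term, so $|w|\leq\|f\|_{L^\infty}\leq C$.

Choose a connected finite union of open balls $V\Subset E_n$ containing $F$
and $\m_n$, and let $c$ be the Lebesgue mean of $w$ on $V$. On $V$ we have
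$\omega\geq e^{1/(Ch)}$, so the ordinary Poincar\'e inequality gives
\[
\int_V|w-c|^2dx\leq C\int_V|\nabla w|^2dx\leq Ce^{-1/(Ch)}.
\]
Now $p\leq h^{-d/2}$, and $\varphi$ has a positive lower bound on
$\Omega_n\setminus V$. With \eqref{eq:tail} and the bound on $w$, this shows
that $\int_{\Omega_n}|w-c|^2p\,dx$ is negligible. Hence so is $w_n-c$, and both
claims follow.
\end{proof}

\subsection{Currents at saddle points}
To expand $A$ we need one local construction. Fix a saddle point $\s$, and
take orthonormal coordinates $x=(x_1,x')$ centered at $\s$ in which
$\varphi''(\s)=\diag(-\ell_1,\ell_2,\dots,\ell_d)$. Put $\eta=h^{1/2}$,
$x=\eta z$ and $Q(z)=\sum_{j\geq2}\ell_jz_j^2$. By Taylor's formula,
\begin{equation}\label{eq:om}
\begin{gathered}
\omega=\eta^{2-d}e^{\ell_1z_1^2-Q-W},\\
W(\eta,z)=2\int_0^1(1-t)\big\langle(\varphi''(t\eta z)-\varphi''(0))z,z\big\rangle\,dt .
\end{gathered}
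\end{equation}
The coefficient of $\eta^k$ in the Taylor series of $e^{-W}$ is a polynomial
in $z$, equal to $1$ for $k=0$. It has the parity of $k$, because
$W(-\eta,-z)=W(\eta,z)$. For $|\eta z|\leq r\leq1$,
\begin{equation}\label{eq:W}
|W|\leq C_0r|z|^2,\qquad|\partial_\eta^kW|\leq C_k|z|^{k+2}\quad(k\geq1).
\end{equation}

Let $D_\s=\{|x|<r\}$, where $4C_0r\leq\min\ell_j$. In $D_\s\setminus\{\s\}$ we
then have $\varphi>S$ where $x_1=0$, and $\varphi<S$ where $x'=0$. Decreasing
$r$ and orienting the $x_1$ axis, we may assume that the balls $D_\s$ are
disjoint and that
\begin{equation}\label{eq:sides}
D_\s\cap\{\varphi<S\}\cap\{\pm x_1>0\}\subset E_{\s^\pm}.
\end{equation}

We now construct a smoothed step $u$ whose current $\omega\nabla u$ is close
to a divergence-free field. Its leading term is the error function profile of
Bovier--Eckhoff--Gayrard--Klein \cite{BEGK}. Divergence-free flows are a
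standard tool in this subject, see for instance \cite{LS2}. A different
construction to all orders is given in \cite{BLM}.

\begin{lemma}\label{l:saddle}
There are real numbers $\gamma_{\s,k}$, $k\geq0$, with
$\gamma_{\s,0}=\pi^{d/2-1}\nu_\s^{1/2}$, such that the following holds. For each
integer $K\geq1$ there are a smooth function $u=u_\s$ and a smooth vector
field $J=J_\s$, with $\dv J=0$, satisfying
\begin{gather}
\omega\,|u-\one_{\{x_1>0\}}|^2\leq h^{-C}e^{-|x|^2/(Ch)}
\quad\text{on }D_\s,\label{eq:u}\\
|J|\leq h^{-C}e^{-|x'|^2/(Ch)}\quad\text{for }|x_1|\leq r,\label{eq:J}\\
\int_{\{x_1=0\}}J\cdot e_1\,dx'=\gamma_\s^K:=\sum_{k<K}\gamma_{\s,k}h^k,
\label{eq:flux}\\
\int_{D_\s}|\omega\nabla u-J|^2\,\frac{dx}\omega=\OO(h^{2K}).\label{eq:uJ}
\end{gather}
\end{lemma}

\begin{proof}
Let
\[
u_0(z)=(\ell_1/\pi)^{1/2}\int_{-\infty}^{z_1}e^{-\ell_1y^2}dy,\qquad
u_k(z)=P_k(z)e^{-\ell_1z_1^2}\quad(k\geq1),
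\]
with polynomials $P_k$ to be chosen. Define vector fields $J_k(z)$ by the
following identity of formal series in $\eta$:
\begin{equation}\label{eq:formal}
e^{\ell_1z_1^2-Q-W}\sum_k\eta^k\nabla_zu_k=\sum_k\eta^kJ_k .
\end{equation}
Each $J_k$ is $e^{-Q}$ times a polynomial field, and
$J_0=(\ell_1/\pi)^{1/2}e^{-Q}e_1$ is divergence-free. For $k\geq1$, $J_k$ is the
sum of $e^{-Q}(\nabla P_k-2\ell_1z_1P_ke_1)$ and of terms determined by
$u_0,\dots,u_{k-1}$. The equation $\dv J_k=0$ therefore takes the form
\[
\Big(\Delta-2\sum_{j=1}^d\ell_jz_j\partial_{z_j}-2\ell_1\Big)P_k
=\text{a known polynomial}.
\]
The operator on the left sends each monomial to a strictly negative multiple
of itself plus terms of lower degree. It is thus a bijection on polynomials,
and it preserves parity. This determines $P_k$. By induction $\nabla u_k$ and
$J_k$ have the parity of $k$. Hence $\int J_k(0,z')\cdot e_1\,dz'$ vanishes for
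odd $k$. For even $k$ we call it $\gamma_{\s,k/2}$; a Gaussian integral gives
the stated value of $\gamma_{\s,0}$.

Set
\[
u(x)=\sum_{k<2K}\eta^ku_k(z),\qquad J(x)=\eta^{1-d}\sum_{k<2K}\eta^kJ_k(z).
\]
Then $\dv J=0$, and \eqref{eq:J} and \eqref{eq:flux} are immediate. We have
$|u-\one_{\{x_1>0\}}|\leq C(1+|z|)^Ce^{-\ell_1z_1^2}$, which together with
\eqref{eq:om} and \eqref{eq:W} gives \eqref{eq:u}.

By \eqref{eq:formal}, for fixed $z$ the field $\eta^{d-1}J$ is the Taylor
polynomial in $\eta$, of degree $2K-1$, of $\eta^{d-1}\omega\nabla_xu$. So
Taylor's theorem and \eqref{eq:W} give, on $D_\s$,
\[
\eta^{d-1}|\omega\nabla_xu-J|\leq C\eta^{2K}(1+|z|)^Ce^{-Q+C_0r|z|^2}.
\]
Since $dx/\omega=\eta^{2d-2}e^{-\ell_1z_1^2+Q+W}dz$, the integral in
\eqref{eq:uJ} is at most
\[
C\eta^{4K}\int(1+|z|)^Ce^{-\ell_1z_1^2-Q+3C_0r|z|^2}dz=\OO(h^{2K}).\qedhere
\]
\end{proof}

\subsection{Computation of the matrix $A$}
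We test the equation for $w$ against a function glued from the profiles
$u_\s$. At leading order this is the method of \cite{RS,LeS}.

\begin{lemma}\label{l:A}
The matrix $A$ in \eqref{eq:B} has a classical expansion with leading term
\eqref{eq:A0}.
\end{lemma}

\begin{proof}
Fix $K\geq1$ and $a\in\R^N$. In the notation of \eqref{eq:w}, we shall prove
that
\begin{equation}\label{eq:test}
\sum_\s\gamma_\s^K(a_{\s^+}-a_{\s^-})(w_{\s^+}-w_{\s^-})
=\Big\langle f-w,\sum_na_n\one_{\Omega_n}\Big\rangle_\HH+\OO(h^K).
\end{equation}

Take $\chi_\s\in C_c^\infty(D_\s)$ equal to $1$ on an open ball $D'_\s$ about
$\s$. The compact sets $\overline E_n\setminus\bigcup_\s D'_\s$ are disjoint, so
there is $\theta\in C_c^\infty(\R^d)$ equal to $a_n$ near the $n$th of them.
These functions do not depend on $h$. Put
\[
g_\s=a_{\s^-}+(a_{\s^+}-a_{\s^-})u_\s,\qquad
g=\theta+\sum_\s\chi_\s(g_\s-\theta).
\]
Then $\nabla g=\sum\chi_\s\nabla g_\s+X$, where
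\[
X=\Big(1-\sum_\s\chi_\s\Big)\nabla\theta+\sum_\s(g_\s-\theta)\nabla\chi_\s .
\]
Let $\bar g$ and $\bar X$ be given by the same formulas with
$\one_{\{x_1>0\}}$ in place of each $u_\s$. By \eqref{eq:u}, both $\|g-\bar g\|$
and $\int|X-\bar X|^2\omega\,dx$ are negligible: the first because
$p=\delta^2\omega$, the second because $\nabla\chi_\s=0$ near $\s$. Now
$\bar g$ and $\bar X$ are bounded, compactly supported and independent of $h$.
By \eqref{eq:sides}, $\bar g=a_n$ on $E_n$, and $\bar X$ vanishes in a
neighborhood of $\bigcup\overline E_n=\{\varphi\leq S\}$, so that $\omega$ is
negligible on its support. We conclude that
\[
\Big\|g-\sum_na_n\one_{\Omega_n}\Big\|\quad\text{and}\quad\int|X|^2\omega\,dx
\quad\text{are negligible.}
\]

As $Hw=f-w$, we have $\EE(w,g)=\langle f-w,g\rangle_\HH$. Up to a negligible
error this is the inner product in \eqref{eq:test}. On the other hand,
\eqref{eq:uJ}, the bound $\EE(w,w)\leq1$ and the Cauchy--Schwarz inequality
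give
\[
\EE(w,g)=\sum_\s(a_{\s^+}-a_{\s^-})\int\chi_\s J_\s\cdot\nabla w\,dx+\OO(h^K).
\]
Since $\dv J_\s=0$, the last integral equals $-\int wJ_\s\cdot\nabla\chi_\s\,dx$.

In it we may replace $w$ by $w_{\s^\pm}$ on $\{\pm x_1>0\}$, with a negligible
error. Indeed, for a small fixed $c>0$ the set
$\supp\nabla\chi_\s\cap\{|x'|\leq c,\ \pm x_1\geq0\}$ is a compact subset of
$E_{\s^\pm}$. There Lemma \ref{l:flat} applies and $|J_\s|\leq h^{-C}$. For
$|x'|>c$ the field $J_\s$ is negligible by \eqref{eq:J}, and $w$ is bounded.
Finally, by the divergence theorem,
\[
-\int_{\{\pm x_1>0\}}J_\s\cdot\nabla\chi_\s\,dx
=\pm\int_{\{x_1=0\}}\chi_\s J_\s\cdot e_1\,dx' .
\]
By \eqref{eq:J} and \eqref{eq:flux} this is $\pm\gamma_\s^K$ up to a negligible
error. This proves \eqref{eq:test}. By linearity, its remainder is uniform for
bounded $a$.

Define the symmetric matrix $A^{(K)}$ by
\[
\langle A^{(K)}\beta,\beta\rangle=\sum_\s\gamma_\s^K
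\big(Z_{\s^+}^{-1/2}\beta_{\s^+}-Z_{\s^-}^{-1/2}\beta_{\s^-}\big)^2 .
\]
It has a classical expansion with leading term \eqref{eq:A0}. For
$a_n=Z_n^{-1/2}\alpha_n$ with $|\alpha|=1$, equation \eqref{eq:test} reads
$\langle A^{(K)}B\beta,\alpha\rangle=\langle\beta-B\beta,\alpha\rangle+\OO(h^K)$.
Thus $(I+A^{(K)})B=I+\OO(h^K)$, and so $A=B^{-1}-I=A^{(K)}+\OO(h^K)$. As $K$ is
arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:4}}
We know that $A=A_0+\OO(h)$, that $0$ is a simple eigenvalue of $A_0$, and that
$(Z_n^{1/2})_n\in\ker A$. Hence this vector spans $\ker A$, and the other
eigenvalues of $A$ lie in $[1/C,C]$.

Let $A\beta=\lambda\beta$, $|\beta|=1$, and let $f,w$ be as in \eqref{eq:w}. If
$\lambda=0$, then $f$ is constant and $e^{-\tau H}f=f$. If $\lambda>0$, put
$q=(1+\lambda)w$. Since $B\beta=(1+\lambda)^{-1}\beta$ and $Hw=f-w$, we have
\[
q-f=(1+\lambda)(w-\Phi B\beta),\qquad(H-\lambda)q=(1+\lambda)(f-q).
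\]
Both are negligible by Lemma \ref{l:flat}. As $\lambda\geq1/C$,
Lemma \ref{l:duh} applies with a negligible $\kappa$. This proves
\eqref{eq:sharpd} for an orthonormal basis of eigenvectors, and hence for all
$\beta$. The estimate \eqref{eq:lead} follows from it exactly as in
\S\ref{s:pf}. \qed

\end{document}
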